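\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\def\nca{\operatorname{nca}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Compact Approximate Distance Oracles for Planar Graphs\\ by Rounding Portals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\begin{abstract}
We give a short, self-contained construction of a $(1+\epsilon)$-approximate distance oracle for edge-weighted undirected planar graphs with $O(1/\epsilon)$ query time and $O(n(\log\log n+\epsilon^{-1}\log(2/\epsilon)))$ space. This implies the tradeoff of Wulff-Nilsen (SODA $2016$) for every $\epsilon$. We keep the classical oracle of Thorup and Klein and round what it stores, measuring the position of each portal relative to the vertex that owns it. One more lemma removes the $\log\log n$ term, which gives linear space and constant query time for fixed $\epsilon$.
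\end{abstract}

\section{Introduction}\label{sec:Intro}
A $(1+\epsilon)$-approximate distance oracle for an $n$-vertex graph $G$ is a data structure which, given vertices $u$ and $v$, returns a number between $d_G(u,v)$ and $(1+\epsilon)d_G(u,v)$. For undirected planar graphs, Thorup~\cite{Thorup} and Klein~\cite{Klein} achieved $O(n\log n/\epsilon)$ space and $O(1/\epsilon)$ query time. They split the graph recursively along shortest paths. A vertex has $O(\log n)$ such paths above it in the recursion, and on each it remembers $O(1/\epsilon)$ vertices, called portals. A portal takes up two words: one for the distance to it and one for its position on the path.

Wulff-Nilsen~\cite{WN} was the first to bring the product of space and query time below $n\log n$ for arbitrary weights. His main theorem gives, for every $0<\epsilon<1$ and on the Word-RAM,
\begin{equation}\label{eq:WN}
\begin{array}{ll}
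\text{space} & O(n((\log\log n)^2/\epsilon+(\log\log n)/\epsilon^2)),\\[2pt]
\text{query time} & O((\log\log n)^3/\epsilon^2+\log\log n\sqrt{\log\log((\log\log n)/\epsilon^2)}/\epsilon^2).
\end{array}
\end{equation}
His oracle omits most of the portals and reconstructs substitutes at query time, in two phases that follow shortcuts through a decomposition into regions with few holes. We show that all the portals can be kept, because each can be described with very few bits.

\begin{theorem}\label{Thm:Main}
For every $0<\epsilon<1$, every undirected planar graph with $n$ vertices and non-negative edge weights has a deterministic $(1+\epsilon)$-approximate distance oracle with query time $O(1/\epsilon)$ and space $O(n(\log\log n+\epsilon^{-1}\log(2/\epsilon)))$.
\end{theorem}

Since $\epsilon^{-1}\log(2/\epsilon)=O(\epsilon^{-2})$, both bounds are within~\eqref{eq:WN} for all $n$ and $\epsilon$. The model is the same, and the ratio between edge weights is unrestricted.

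The idea is as follows. The distance from a vertex $u$ to its portal $p$ can clearly be rounded. The position of $p$ seems to need full precision, since a separator path may be far longer than the distance being queried. However, all separator paths can be taken to start at the root $s$ of one shortest path tree. The position of $p$ is then $d_G(s,p)$, and
\[
  |d_G(s,p)-d_G(s,u)|\leq d_G(u,p).
\]
So $u$ stores the one number $d_G(s,u)$ exactly, and it stores the positions of all its portals, on all its paths, as offsets from this number. An offset is no larger than the distance to the portal and can be rounded just as coarsely. What remains is $O(\log(2/\epsilon))$ bits per portal and one exponent per path. A standard contraction argument keeps the exponents to $O(\log\log n)$ bits.

The exponents can be compressed as well. This is not needed for~\eqref{eq:WN}, but it takes only a page.

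\begin{theorem}\label{Thm:Linear}
The space in Theorem~\ref{Thm:Main} can be reduced to $O(n\epsilon^{-1}\log(2/\epsilon))$, with the same query time.
\end{theorem}

\subsection{Related work}
Two later constructions achieve linear space and constant query time for fixed $\epsilon$. Le and Wulff-Nilsen~\cite{LW} obtain $O(n/\epsilon^2)$ space and $O(1/\epsilon^2)$ query time, which also implies~\eqref{eq:WN}. They combine a constant-stretch oracle based on $r$-divisions, a net tree, sparse covers, an oracle for each distance scale, and a new weighted level ancestor structure. Chang, Conroy, Le, Milenkovi\'c, Solomon, and Than~\cite{TreeCover} cover any planar metric by $\tau=O(\epsilon^{-3}\log(1/\epsilon))$ trees, which gives $O(n\tau)$ space and $O(\tau)$ query time. Their oracle is immediate from the cover, but the cover rests on a grid-like structure theorem and on a reduction from multiplicative to additive error. Our proof uses none of these tools, and Theorem~\ref{Thm:Linear} has a smaller dependency on $\epsilon$ than either result. At a space cost of $n\log n$ or more, the dependency on $\epsilon$ can be made smaller still~\cite{KST,Le}.

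Most of our ingredients are known. The separators and portals of Section~\ref{sec:Prelim} are from~\cite{LT,Thorup,Klein}. Rounding distances to separators in order to shorten labels goes back to Gavoille, Katz, Katz, Paul, and Peleg~\cite{GKKPP}. Bit packing is used in~\cite{LW}, where the oracle for digraphs also gives portals short local names. The contraction in Section~\ref{sec:General} is a standard device, applied to planar oracles in~\cite{KST,LW}. In Section~\ref{sec:Linear}, the coding of a monotone sequence of exponents follows the tree labels of Alstrup, G{\o}rtz, Halvorsen, and Porat~\cite{AGHP}, and the records resemble the pivots of Thorup and Zwick~\cite{TZ}. The two steps that we have not seen elsewhere are the rounding of portal positions relative to $d_G(s,u)$ and the selection rule of Lemma~\ref{Lem:Candidate}.

\subsection{Organization of the paper}
Section~\ref{sec:Prelim} recalls separators and portals, with proofs. Section~\ref{sec:Small} gives the oracle for polynomially bounded integer weights. Section~\ref{sec:General} extends it to all weights and completes the proof of Theorem~\ref{Thm:Main}. Theorem~\ref{Thm:Linear} is proved in Section~\ref{sec:Linear}, and Section~\ref{sec:Concl} concludes.

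\section{Preliminaries}\label{sec:Prelim}
We work on a Word-RAM with words of $\Omega(\log n)$ bits, and space is counted in words. As usual, a distance fits in $O(1)$ words, whether as an integer or in floating point. If $\epsilon<1/n$, the distance matrix has size $n^2\leq n/\epsilon$ and proves both theorems, so we assume $\epsilon\geq 1/n$. We use two data structures without proof: a rooted tree can be stored in linear space so that the nearest common ancestor ($\nca$) of two nodes~\cite{HT}, and the ancestor of a node at a given depth~\cite{BF}, are found in $O(1)$ time.

In this section and the next, $H$ is a connected simple planar graph with $m\leq n$ vertices and positive edge weights, and $d=d_H$. Fix a shortest path tree $T$ of $H$ with root $s$. A \emph{root path} is a path in $T$ starting at $s$, and the \emph{height} of a vertex $v$ is $h(v)=d(s,v)$. For all vertices $u$ and $v$,
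\begin{equation}\label{eq:Height}
  |h(u)-h(v)|\leq d(u,v),\quad\text{with equality if $u$ and $v$ lie on a common root path.}
\end{equation}
For a root path $Q$, we write $d(u,Q)=\min_{w\in Q}d(u,w)$ and $\ell_Q(u,v)=\min_{w\in Q}(d(u,w)+d(w,v))$. Note that $\ell_Q(u,v)\geq d(u,Q)+d(v,Q)$, and that $\ell_Q(u,v)=d(u,v)$ if $Q$ meets a shortest $uv$-path.

\subsection{Recursive decomposition}
The following is the separator lemma of Lipton and Tarjan~\cite{LT} in the form given by Thorup~\cite[Lemma~2.3]{Thorup}.

\begin{lemma}\label{Lem:Sep}
For every $X\subseteq V(H)$ there are three root paths, with combined vertex set $S_X$, such that every component of $H-S_X$ contains at most $|X|/2$ vertices of $X$.
\end{lemma}
\begin{proof}
For $m\leq 3$, take the root paths to all vertices. Otherwise, extend $H$ to a plane triangulation. The duals of the edges outside $T$ form a spanning tree $T^*$ of the dual graph. Charge each vertex of $X$ to an incident face. Let $f$ be a weighted centroid of $T^*$, so that each component of $T^*-f$ is charged at most $|X|/2$ times, and take the root paths to the three corners of $f$.

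Each component $F$ of $T^*-f$ consists of the faces on one side of the fundamental cycle of an edge of $f$. All vertices of this cycle are in $S_X$. A component $C$ of $H-S_X$ is not incident to $f$, so it is incident to a face of some such $F$. As $C$ is connected and avoids the cycle bounding $F$, all faces incident to $C$ are in $F$. Hence every vertex of $X\cap C$ is charged to $F$.
\end{proof}

Define a tree $\mathcal T$ whose nodes are vertex sets, with root $V(H)$. The children of a node $X$ are the non-empty sets $X\cap C$, where $C$ is a component of $H-S_X$. We call $X$ the \emph{home} of the vertices in $X\cap S_X$. Lemma~\ref{Lem:Sep} is always applied to the whole of $H$ and to the same tree $T$; only $X$ changes. Sizes at least halve in each step, so $\mathcal T$ has depth at most $\log_2 m$ and each vertex has exactly one home. A node that is not a home has at least two children, so $\mathcal T$ has $O(m)$ nodes.

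For a vertex $u$, let $Q_1(u),Q_2(u),\ldots$ list the three root paths of each node from the root of $\mathcal T$ down to the home of $u$, in this order. The list has length $O(\log n)$.

\begin{lemma}\label{Lem:Decomp}
With $O(m)$ space, we can find for any $u,v$ in $O(1)$ time an index $t=t(u,v)$ such that $Q_j(u)=Q_j(v)$ for all $j\leq t$, and every $uv$-path meets $Q_j(u)$ for some $j\in\{t-2,t-1,t\}$.
\end{lemma}
\begin{proof}
Let $X$ be the $\nca$ of the two homes, and let $t$ be three times the number of nodes from the root to $X$. Either $S_X$ contains $u$ or $v$, or they are in different children of $X$ and thus in different components of $H-S_X$. In both cases every $uv$-path meets $S_X$.
\end{proof}

\subsection{Portals}
Let $k\geq2$ be an integer with $k=O(n)$; we will take $k=\Theta(1/\epsilon)$. We need the portal lemma of~\cite{Thorup,Klein}, together with a bound on how far away the portals are.

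\begin{lemma}\label{Lem:Portal}
Let $u$ be a vertex, $Q$ a root path, and $\delta=d(u,Q)$. There is a set $P(u,Q)$ of $O(k)$ vertices of $Q$, all within distance $k\delta$ of $u$, such that for every $w\in Q$ some $p\in P(u,Q)$ satisfies
\[
  d(u,p)+d(p,w)\leq(1+2/k)\,d(u,w).
\]
\end{lemma}
\begin{proof}
The first portal is a vertex $p_0\in Q$ nearest to $u$. It serves every $w$ with $d(u,w)\geq k\delta$, since $d(u,p_0)+d(p_0,w)\leq 2\delta+d(u,w)$. If $\delta=0$, we are done.

For each remaining $w\neq p_0$, put $\phi(w)=d(u,w)-d(p_0,w)$, which lies in $[-\delta,\delta]$. Group these vertices by the side of $p_0$ on which they lie and by the value of $\lfloor k\phi(w)/\delta\rfloor$. From each of the $O(k)$ groups, take as a portal the vertex $p$ closest to $p_0$. For $w$ in the group of $p$ we have $d(p,w)=d(p_0,w)-d(p_0,p)$, and so
\[
  d(u,p)+d(p,w)=d(u,w)+\phi(p)-\phi(w)\leq d(u,w)+\delta/k\leq(1+1/k)\,d(u,w).\qedhere
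\]
\end{proof}

\section{The Oracle for Small Weights}\label{sec:Small}
This section proves the following lemma.

\begin{lemma}\label{Lem:Small}
If the edge weights of $H$ are positive integers bounded by $n^{O(1)}$, then $H$ has a $(1+8/k)$-approximate distance oracle with query time $O(k)$ and space $O(m(\log\log n+k\log k))$. Its answers are integers of $O(\log n)$ bits.
\end{lemma}

\subsection{Preprocessing}
For $\delta\geq0$, let $b(\delta)$ be the least integer $b\geq0$ with $2^b\geq\delta/k$. Consider a vertex $u$ and a root path $Q$. Put $\delta=d(u,Q)$ and define the \emph{unit} $\lambda=2^{b(\delta)}$. Then
\begin{equation}\label{eq:Unit}
  \delta/k\leq\lambda\leq 1+2\delta/k.
\end{equation}
The \emph{sketch} of $(u,Q)$ consists of the exponent $b(\delta)$ and, for the portals $p\in P(u,Q)$ in order of increasing height, the two integers
\[
  x_p=\left\lfloor\frac{h(p)-h(u)}{\lambda}\right\rfloor,\qquad y_p=\left\lceil\frac{d(u,p)}{\lambda}\right\rceil.
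\]
The name of $p$ is not stored. The oracle consists of the structure of Lemma~\ref{Lem:Decomp} and, for each vertex $u$, the height $h(u)$ and the sketches of all pairs $(u,Q_j(u))$.

By~\eqref{eq:Height}, Lemma~\ref{Lem:Portal}, and~\eqref{eq:Unit},
\[
  |h(p)-h(u)|\leq d(u,p)\leq k\delta\leq k^2\lambda,
\]
so $x_p$ and $y_p$ have absolute value at most $k^2$. As $\delta\leq n^{O(1)}$, the exponent is $O(\log n)$. A sketch therefore has $O(\log\log n+k\log k)$ bits, and the $O(\log n)$ sketches of a vertex fit in $O(\log\log n+k\log k)$ words. We use fixed-width fields and pad all sketches to a common length by repeating their last pair. Any field can then be read in $O(1)$ time.

\subsection{Query}
From $h(u)$ and the sketch of $(u,Q)$, we decode for each portal $p$ the values
\[
  \tilde h_u(p)=h(u)+\lambda x_p,\qquad \tilde d(u,p)=\lambda y_p+(\lambda-1).
\]
Rounding an integer to a multiple of $\lambda$ changes it by at most $\lambda-1$. Hence
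\begin{equation}\label{eq:Error}
  |\tilde h_u(p)-h(p)|\leq\lambda-1,\qquad \lambda-1\leq\tilde d(u,p)-d(u,p)\leq2(\lambda-1).
\end{equation}
Given sketches of $(u,Q)$ and $(v,Q)$, define
\begin{equation}\label{eq:Estimate}
  \tilde\ell_Q(u,v)=\min_{p\in P(u,Q),\;q\in P(v,Q)}\left(\tilde d(u,p)+|\tilde h_u(p)-\tilde h_v(q)|+\tilde d(v,q)\right).
\end{equation}
To answer a query $(u,v)$, we find $t=t(u,v)$ and output the smallest value of $\tilde\ell_Q(u,v)$ over the three paths $Q=Q_j(u)=Q_j(v)$ with $t-2\leq j\leq t$.

\subsection{Bounding query time and stretch}
\begin{lemma}\label{Lem:Estimate}
The value $\tilde\ell_Q(u,v)$ can be computed in $O(k)$ time, and
\[
  d(u,v)\leq\tilde\ell_Q(u,v)\leq(1+8/k)\,\ell_Q(u,v).
\]
\end{lemma}
\begin{proof}
Both decoded lists are sorted by $\tilde h$. Merge them and scan the result, maintaining for each list the least value of $\tilde d-\tilde h$ seen so far. At each entry, add its value $\tilde d+\tilde h$ to the value maintained for the other list. The least of these sums is~\eqref{eq:Estimate}.

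Let $\lambda_u$ and $\lambda_v$ be the two units, and put $a=(\lambda_u-1)+(\lambda_v-1)$. By~\eqref{eq:Unit},
\[
  a\leq 2(d(u,Q)+d(v,Q))/k\leq 2\ell_Q(u,v)/k.
\]
For portals $p$ and $q$, let $\tilde L(p,q)$ be the expression minimized in~\eqref{eq:Estimate}, and let $L(p,q)=d(u,p)+d(p,q)+d(q,v)$. By~\eqref{eq:Height}, $d(p,q)=|h(p)-h(q)|$. So by~\eqref{eq:Error}, the middle terms of $\tilde L$ and $L$ differ by at most $a$, while the two outer terms of $\tilde L$ together exceed those of $L$ by at least $a$ and at most $2a$. Thus
\[
  d(u,v)\leq L(p,q)\leq\tilde L(p,q)\leq L(p,q)+6\ell_Q(u,v)/k.
\]
This gives the lower bound. For the upper bound, let $w\in Q$ attain $\ell_Q(u,v)$, and let $p$ and $q$ be the portals of $u$ and $v$ that Lemma~\ref{Lem:Portal} provides for $w$. Then
\[
  L(p,q)\leq d(u,p)+d(p,w)+d(w,q)+d(q,v)\leq(1+2/k)\,\ell_Q(u,v).\qedhere
\]
\end{proof}

By Lemma~\ref{Lem:Decomp}, one of the three paths examined by the query meets a shortest $uv$-path and so has $\ell_Q(u,v)=d(u,v)$. Lemma~\ref{Lem:Small} follows.

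\section{The Oracle for Arbitrary Weights}\label{sec:General}
We now prove Theorem~\ref{Thm:Main}. We may assume that $G=(V,E)$ is connected and simple with positive weights $\omega(e)$: contract the edges of weight zero, treat components separately, and store for each original vertex its image and its component. From here on, $n$ serves only as an upper bound on $|V|$. Set $k=\lceil16/\epsilon\rceil$, and let $N$ be the power of two with $2n^2\leq N<4n^2$. Then $8/k\leq\epsilon/2$ and $n/N\leq\epsilon/2$.

\subsection{Preprocessing}
For an integer $i$, an \emph{$i$-cluster} is the vertex set of a component of the graph $(V,\{e\in E:\omega(e)<N^i\})$. The distinct clusters, over all $i$, form a tree $\mathcal C$ under inclusion. Its leaves are the single vertices and every other node has at least two children, so it has $O(n)$ nodes. We store $\mathcal C$ with support for $\nca$ and ancestor queries.

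Form a graph $G_i$ from $G$ as follows. Contract each $i$-cluster to a vertex, delete the edges of weight at least $N^{i+3}$, and give each remaining edge $e$ the weight $\lfloor\omega(e)/N^i\rfloor$. Discard loops and isolated vertices, and keep only the lightest of any parallel edges. Then $G_i$ is planar and has positive integer weights below $N^3=O(n^6)$. An edge $e$ can appear in $G_i$ only if $N^i\leq\omega(e)<N^{i+3}$, which holds for three values of $i$. Hence the graphs $G_i$ have $O(n)$ edges, and so $O(n)$ vertices, in total. We store the oracle of Lemma~\ref{Lem:Small} for every component of every non-empty $G_i$.

For a non-leaf node $K$ of $\mathcal C$, store the integer $i=i(K)$ for which $K$ is an $(i+2)$-cluster but not an $(i+1)$-cluster. The children of $K$ are the $(i+1)$-clusters inside it. Each child is either an $i$-cluster itself or has $i$-clusters as its children. There are at least two $i$-clusters inside $K$, and they are connected by edges lighter than $N^{i+2}$, so they are all vertices of one component of $G_i$. At each of them we store a \emph{$K$-pointer} to that vertex of $G_i$ and its oracle. A node of $\mathcal C$ holds pointers only for its parent and its grandparent. The total space is therefore $O(n(\log\log n+k\log k))$, as required.

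\subsection{Query}
If $u=v$, the answer is $0$. Otherwise we proceed as follows.
\begin{enumerate}
\item Let $K=\nca_{\mathcal C}(\{u\},\{v\})$ and $i=i(K)$.
\item Find the $i$-cluster $A$ containing $u$. It is the child of $K$ containing $u$ if this child has a $K$-pointer, and otherwise it is the grandchild of $K$ containing $u$. Find the $i$-cluster $B$ containing $v$ in the same way.
\item Follow the two $K$-pointers and obtain from Lemma~\ref{Lem:Small} an estimate $D$ of $d_{G_i}(A,B)$.
\item Output $N^i(D+n)$.
\end{enumerate}
The output is an integer of $O(\log n)$ bits times a power of two. If the weights are integers and an integer answer is wanted, it can be rounded down.

\subsection{Bounding query time and stretch}
Step~3 takes $O(k)=O(1/\epsilon)$ time and the other steps take $O(1)$ time. The vertices $u$ and $v$ are in different $(i+1)$-clusters but in the same $(i+2)$-cluster, so
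\begin{equation}\label{eq:Scale}
  N^{i+1}\leq d_G(u,v)<nN^{i+2}\leq N^{i+3}.
\end{equation}
We claim that
\[
  N^i\,d_{G_i}(A,B)\leq d_G(u,v)\leq N^i\,(d_{G_i}(A,B)+n).
\]
By~\eqref{eq:Scale}, a shortest $uv$-path has no edge of weight at least $N^{i+3}$. It thus maps to a walk from $A$ to $B$ in $G_i$, and the first inequality holds because weights were rounded down. For the second, expand a shortest $AB$-path of $G_i$ to a simple $uv$-path of $G$ by inserting edges lighter than $N^i$ inside the clusters it visits. This path has fewer than $n$ edges. Each of them satisfies $\omega(e)<N^i(\lfloor\omega(e)/N^i\rfloor+1)$, and these floors sum to $d_{G_i}(A,B)$. This proves the claim.

We have $d_{G_i}(A,B)\leq D\leq(1+\epsilon/2)d_{G_i}(A,B)$, and~\eqref{eq:Scale} gives $nN^i\leq(n/N)d_G(u,v)\leq(\epsilon/2)d_G(u,v)$. With the claim,
\[
  d_G(u,v)\leq N^i(D+n)\leq(1+\epsilon/2)d_G(u,v)+nN^i\leq(1+\epsilon)d_G(u,v).
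\]
This completes the proof of Theorem~\ref{Thm:Main}, and hence of the bounds~\eqref{eq:WN}.

\section{Obtaining Linear Space}\label{sec:Linear}
The $\log\log n$ term comes only from the exponents in the sketches. To remove it, we return to the setting of Section~\ref{sec:Small} and let a vertex forget every path that is much farther from it than some earlier path on its list.

\subsection{Preprocessing}
Write $\delta_j(u)=d(u,Q_j(u))$ and $\mu_j(u)=\min_{i\leq j}\delta_i(u)$. An index $j$ is a \emph{record} for $u$ if $\delta_j(u)=\mu_j(u)$, and it is \emph{near} for $u$ if $\delta_j(u)\leq(k+1)\mu_j(u)$. Every record is near. The vertex $u$ marks its records and its near indices in two bit vectors, and it leaves the sketches of all other indices blank.

The integers $b_j=b(\mu_j(u))$ are non-negative, non-increasing, and $O(\log n)$. Hence the numbers $j+b_1-b_j$ are strictly increasing and $O(\log n)$, and $u$ marks them in a third bit vector. It also stores $b_1$, so that $b_j$ can be recovered from the position of the $j$th one in this vector. If $j$ is near, then
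\[
  0\leq b(\delta_j(u))-b_j\leq\lceil\log_2(k+1)\rceil,
\]
and we store this difference in the sketch in place of the exponent. A sketch now has $O(k\log k)$ bits and each bit vector has $O(\log n)$ bits, so a vertex needs $O(k\log k)$ words.

The last one and the $j$th one of such a vector can be found in $O(1)$ time by cutting it into $O(1)$ blocks of at most $\frac12\log_2 n$ bits and looking these up in a table. The table has size $o(n)$ and is shared by all the graphs $G_i$.

\subsection{Query}
Let $t=t(u,v)$, and write $Q_j=Q_j(u)=Q_j(v)$ for $j\leq t$. The \emph{candidates} are
\begin{enumerate}
\item[(a)] the indices in $\{t-2,t-1,t\}$ that are near for both $u$ and $v$,
\item[(b)] the largest $j\leq t$, if any, that is a record for $u$ and near for $v$, and
\item[(c)] the largest $j\leq t$, if any, that is a record for $v$ and near for $u$.
\end{enumerate}
These at most five indices are found from the bit vectors in $O(1)$ time, and both vertices hold a sketch for each of them. We output the least $\tilde\ell_{Q_j}(u,v)$ over all candidates $j$. This takes $O(k)$ time.

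\begin{lemma}\label{Lem:Candidate}
Some candidate $j$ satisfies $\ell_{Q_j}(u,v)\leq(1+2/k)\,d(u,v)$.
\end{lemma}
\begin{proof}
Let $\Delta=d(u,v)$. Suppose first that $\delta_i(u)$ and $\delta_i(v)$ exceed $\Delta/k$ for all $i\leq t$. By Lemma~\ref{Lem:Decomp}, a shortest $uv$-path meets $Q_j$ for some $j\in\{t-2,t-1,t\}$. Then $\delta_j(u),\delta_j(v)\leq\Delta$, so $j$ is near for both vertices. It is a candidate of type~(a), and $\ell_{Q_j}(u,v)=\Delta$.

Otherwise, let $i\leq t$ be the first index at which one of the two distances is at most $\Delta/k$; by symmetry, say $\delta_i(u)\leq\Delta/k$. All earlier paths are at distance more than $\Delta/k$ from both vertices. Hence $i$ is a record for $u$. It is also near for $v$, because $\delta_i(v)\leq\Delta+\delta_i(u)\leq(k+1)\Delta/k$. So the candidate $j$ of type~(b) exists and $j\geq i$. As $j$ is a record for $u$, we get $\delta_j(u)\leq\delta_i(u)\leq\Delta/k$. Walking from $u$ to $Q_j$, back to $u$, and then to $v$ shows that $\ell_{Q_j}(u,v)\leq\Delta+2\Delta/k$.
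\end{proof}

By Lemmas~\ref{Lem:Estimate} and~\ref{Lem:Candidate}, the output is at least $d(u,v)$ and at most $(1+8/k)(1+2/k)d(u,v)$. For $k=\lceil22/\epsilon\rceil$, this factor is at most $1+11/k\leq1+\epsilon/2$. Using this oracle in Section~\ref{sec:General} in place of Lemma~\ref{Lem:Small} proves Theorem~\ref{Thm:Linear}.

\section{Concluding Remarks}\label{sec:Concl}
The $\log n$ factor in the space of the oracle of Thorup and Klein can be removed while keeping its query time, by changing how portals are written down. Planarity enters only through Lemma~\ref{Lem:Sep} and through the fact that minors of planar graphs are planar and sparse.

We made no attempt to optimize preprocessing, which is polynomial if every definition is evaluated directly from the distance matrices. Our savings depend on packing several fields into a word. This is permitted in the model of~\cite{WN,LW}, but unlike the oracle of~\cite{TreeCover}, ours does not carry over to pointer machines.

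It is essential for the rounding that all separator paths start at the same root. The known path separators for minor-free graphs do not have this property, and we leave open whether a similarly short argument works for them.

\end{document}
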